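\documentclass[prc,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\begin{document}

\title{Nonexistence of multinomial formulas for the equilibrium Tsallis and R\'enyi entropies of the ideal gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parvan [Physica A 389 (2010) 5645] showed that a particular generalized multinomial coefficient gives the wrong Tsallis entropy for an ideal gas with fully degenerate levels. We treat all such coefficients and arbitrary spectra. For $q\neq1$, at least two particles, at least five levels and any positive statistical weights, we prove that the equilibrium Tsallis and R\'enyi entropies are not one-to-one functions of a sum of single-level terms. Thus no deformation of the logarithm and the factorial reproduces them. We also determine the correct entropies at given mean occupation numbers. For $q>1$ the R\'enyi entropy of the Maxwell-Boltzmann, Fermi and Bose gases is found up to a vanishing error, and for $q<1$ that of the Maxwell-Boltzmann gas is found up to an exponentially small error.
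\end{abstract}
\maketitle

The paper~\cite{Parvan} compares the entropies which Oikonomou~\cite{Oikon} extracted from generalized multinomial coefficients with the equilibrium entropies of $N$ Maxwell-Boltzmann particles on $W$ levels of equal energy. It finds that the Tsallis entropy is $\ln_q(W^N)$ rather than $N\ln_qW$, whereas the two R\'enyi entropies agree. Oikonomou replied~\cite{Reply} that his formulas are Boltzmann entropies in the sense of Jaynes~\cite{Jaynes}, i.e., functions of the single-particle distribution, and that a generalized statistics need not have $W^N$ microstates. Deformed coefficients, which go back to Suyari~\cite{Suyari}, are still used as a foundation of the Tsallis statistics~\cite{Suyari26,Lima}. Here we study the equilibrium entropy as a function of the single-particle distribution. We will prove that no generalized multinomial formula equals this function, whatever positive weights are used to count the microstates. We then calculate the function for large systems, first for $q>1$ and then for $q<1$.

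The closest earlier results on large systems are the following. Bunte and Lapidoth~\cite{BL} proved that the maximal R\'enyi entropy per particle under linear constraints tends to the maximal Shannon entropy for $q>1$, and to the logarithm of the available volume for $q<1$. This accounts for the terms of order $N$ below; see also Ref.~\cite{Giudice} for quantum spin systems. Parvan and Bir\'o~\cite{PB} solved the classical nonrelativistic gas at fixed mean energy in terms of gamma functions. Their expansion is our Eq.~(\ref{main}) with $\sigma^2=3N/2$, so the form of that equation is theirs. We show that it holds for general spectra and quantum statistics, uniformly in $q$, with every mean occupation number prescribed. The form of the maximizer under marginal constraints is known~\cite{Tsallis,Guasoni,Bertrand}.

A generalized multinomial coefficient $C$ is built from a deformed logarithm $\Lambda$, which turns a deformed product into a sum. If $F(n)$ is the deformed logarithm of the deformed factorial, then
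\begin{equation}\label{gmc}
\Lambda(C)=F(N)-\sum_{i=1}^{W}F(n_i).
\end{equation}
The entropy is read off at $n_i=Np_i$, usually after a Stirling approximation for $F$. Here $p=(p_1,\ldots,p_W)$ is the single-particle distribution, and we always assume $p_i>0$. The result has the form
\begin{equation}\label{sep}
G\left(\sum_{i=1}^{W}\phi_i(p_i)\right)
\end{equation}
with a one-to-one function $G$. We call such an expression \emph{separable}. The functions $G$ and $\phi_i$ may depend on $N$, $W$ and $q$, and they need not even be continuous. In particular, the formulas of Ref.~\cite{Oikon},
\begin{equation}\label{oik}
\tilde S^T_q(p)=N\,\frac{\sum_ip_i^q-1}{1-q},\qquad
\tilde S^R_q(p)=\frac{N}{1-q}\ln\sum_ip_i^q,
\end{equation}
are separable, and so is the Boltzmann-Gibbs entropy $-N\sum_ip_i\ln p_i$.

Let us now define the equilibrium entropies. Call $n=(n_1,\ldots,n_W)$ with $\sum_in_i=N$ a pattern, and let $w(n)>0$ be its statistical weight. The Maxwell-Boltzmann gas has $w=N!/\prod_in_i!$, the Bose gas has $w=1$, and a generalized coefficient may also serve as $w$. Let $f(n)$ be the probability of each microstate with pattern $n$; by concavity, unequal probabilities within a pattern would only lower the entropy. For $0<q<\infty$, $q\ne1$, the Tsallis and R\'enyi entropies~\cite{Tsallis,Renyi} are
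\begin{equation}\label{def}
S^T_q=\frac{Q-1}{1-q},\qquad S^R_q=\frac{\ln Q}{1-q},\qquad Q=\sum_nw(n)f(n)^q .
\end{equation}
Thus $S^T_q=\ln_q(e^{S^R_q})$, where $\ln_qx=(x^{1-q}-1)/(1-q)$, and a formula for one entropy gives the other. We denote by $S^T_q(p)$ and $S^R_q(p)$ their maxima under the constraints
\begin{equation}\label{con}
\langle n_i\rangle=\sum_nw(n)f(n)\,n_i=Np_i,\qquad i=1,\ldots,W,
\end{equation}
which imply the normalization of $f$. The corresponding value of $Q$ is $Q(p)$. Including the Gibbs factor $1/N!$ in $w$ merely subtracts $\ln N!$ from $S^R_q(p)$.

The Kuhn-Tucker conditions give the maximizer
\begin{equation}\label{max}
f(n)=(\alpha\cdot n)_+^{\,z},\qquad z=\frac1{q-1},
\end{equation}
where $\alpha\in\mathbf R^W$, with all $\alpha_i>0$ if $q<1$. Conversely, every normalized function (\ref{max}) is the maximizer for its own $p$. Indeed, for each $n$ it maximizes $[f^q-q(\alpha\cdot n)f]/(1-q)$ over $f\ge0$, and the constraints fix $\sum_nw(n)(\alpha\cdot n)f(n)$.

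The energy of an ideal gas is linear in $n$. Hence the maximum entropy state at given mean energy is also the maximizer at its own mean occupation numbers, and its entropies are $S^T_q(p)$ and $S^R_q(p)$. By Eq.~(\ref{max}), every $p$ arises in this way, from the spectrum $\varepsilon_i=-z\alpha_i$. These are therefore the functions which a multinomial formula has to reproduce. The calculation of Ref.~\cite{Parvan} concerns the single point $p_i=1/W$.

Our first result is the following. \emph{If $N\ge2$, $W\ge5$ and $q\neq1$, then for arbitrary positive weights neither $S^T_q(p)$ nor $S^R_q(p)$ is separable.} It is enough to prove this for $Q(p)$. We use the independence test for separability known from utility theory~\cite{Leontief}.

Consider a vector $\alpha$ such that $\alpha\cdot n\ne0$ for all patterns and the patterns with $\alpha\cdot n>0$ span $\mathbf R^W$. Then the matrix
\begin{equation}\label{K}
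K_{ij}=\sum_{n:\,\alpha\cdot n>0}w(n)\,n_in_j\,(\alpha\cdot n)^{z-1}
\end{equation}
is positive definite, and Eqs.~(\ref{def})--(\ref{max}) give
\begin{equation}\label{diff}
N\,dp=zK\,d\alpha,\qquad dQ=qN\,\alpha\cdot dp .
\end{equation}
So $\alpha$ and $Q$ are locally smooth functions of $p$.

Suppose that $Q$ is separable, and write $p=(a,c)$ with $a=(p_1,p_2,p_3)$. Since $G$ is one-to-one, $Q(a,c)=Q(a',c)$ implies $Q(a,c')=Q(a',c')$ for every $c'$ with the same sum as $c$. If $\alpha_1\neq\alpha_2$, the level curve of $Q(\cdot,c)$ through $a$ in the plane $p_1+p_2+p_3=\mathrm{const}$ is smooth, with tangent $(\alpha_2-\alpha_3,\alpha_3-\alpha_1,\alpha_1-\alpha_2)$. The function $Q(\cdot,c')$ is constant on the same curve. By Eq.~(\ref{diff}), this fixed tangent is therefore orthogonal to the first three components of $\alpha(a,c')$ for all $c'$ near $c$. Let $e_i$ be the coordinate vectors. Differentiating in the direction $e_4-e_5$, we obtain
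\begin{equation}\label{test}
(\alpha_2-\alpha_3)(v_1-v_2)=(\alpha_1-\alpha_2)(v_2-v_3),\qquad\text{where } Kv=e_4-e_5 .
\end{equation}
This condition is unchanged when $\alpha$ is multiplied by a positive number, so we may ignore the normalization of $f$. It remains to find an $\alpha$ which violates it.

Let $q>1$. Take $\alpha_3=1$, $\alpha_5=1/2$ and $\alpha_i=1-N+\beta_i$ for $i\neq3,5$, where $0<\beta_i<1/2$ and $\beta_1\neq\beta_2$. Then $\alpha\cdot n>0$ for the patterns supported on levels $3$ and $5$, and for the patterns $e_i+(N-1)e_3$. For every other pattern $\alpha\cdot n\le\max_i\beta_i-1/2<0$. The rows $i\neq3,5$ of the system $Kv=e_4-e_5$ read
\begin{equation}
K_{ii}\,[v_i+(N-1)v_3]=\delta_{i4}.
\end{equation}
Hence $v_1=v_2=-(N-1)v_3$, and Eq.~(\ref{test}) requires $v_2=v_3$. It follows that $v_i=0$ for $i\neq4,5$. Rows $4$ and $5$ give $v_4=1/K_{44}$ and $v_5=-1/K_{55}$. Since $K_{34}=(N-1)K_{44}$, row $3$ becomes $K_{35}=(N-1)K_{55}$. This is impossible, because $n_3n_5\le(N-1)n_5^2$ for every pattern, with strict inequality for $n=Ne_5$.

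Let $q<1$, so that $z<0$ and all positive $\alpha$ are allowed. Send $\alpha_1\to\infty$ with the other components fixed. Then $0\le K_{1j}\le NK_{11}\to0$. The remaining block of $K$ tends to the positive definite matrix $K'$ obtained by restricting the sum (\ref{K}) to $n_1=0$. Eliminating $v_1=-\sum_{j\ge2}K_{1j}v_j/K_{11}$, we see that $(v_2,\ldots,v_W)\to K'^{-1}(e_4-e_5)$ and that $v_1$ stays bounded. After division by $\alpha_1$, Eq.~(\ref{test}) gives
\begin{equation}\label{face}
(e_2-e_3)\cdot K'^{-1}(e_4-e_5)=0\qquad\text{for all }\alpha_2,\ldots,\alpha_W>0 .
\end{equation}
Now let $\alpha_2=\alpha_4=t\to\infty$ and put $\epsilon=t^{z-1}$. Rows and columns $2$ and $4$ of $K'$ are $O(\epsilon)$. Their common block, divided by $\epsilon$, tends to the positive definite matrix
\begin{equation}
A_{ij}=\sum_{n:\,n_1=0,\ n_2+n_4\ge1}w(n)\,n_in_j\,(n_2+n_4)^{z-1},\qquad i,j\in\{2,4\}.
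\end{equation}
The complementary block has a positive definite limit. Therefore $\epsilon K'^{-1}$ tends to $A^{-1}$ on the block $\{2,4\}$ and to zero elsewhere, and Eq.~(\ref{face}) forces $A_{24}=0$. But $A_{24}>0$ for $N\ge2$. The first result is thus proved for all $q\neq1$.

For the Maxwell-Boltzmann gas the particular formulas (\ref{oik}) can be tested at each point. For all $N,W\ge2$,
\begin{equation}\label{point}
(1-q)\left[S^T_q(p)-\tilde S^T_q(p)\right]>0,\qquad S^R_q(p)\ge\tilde S^R_q(p),
\end{equation}
and equality holds in the second relation only for $p_i=1/W$. To see this, note that independent particles have $Q=(\sum_ip_i^q)^N$. This gives the second relation and, by Bernoulli's inequality, the first one for $q<1$. For $q>1$ we use the standard subadditivity argument~\cite{Daroczy}. If $U$ is the state of one particle and $V$ that of the others, concavity gives
\[
S_q^T(U,V)=S_q^T(U)+\sum_ip_i^q\,S_q^T(V|U=i)\le S_q^T(U)+(\max_ip_i)^{q-1}S_q^T(V)<S_q^T(U)+S_q^T(V),
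\]
and we iterate. Finally, if independent particles are optimal, Eq.~(\ref{max}) makes $\prod_ip_i^{(q-1)n_i}$ linear in $n$. Its values on the patterns $(N-t)e_i+te_j$, $t=0,1,2$, then form both a geometric and an arithmetic progression, so $p_i=p_j$. Thus the R\'enyi entropies agree only at the point examined in Ref.~\cite{Parvan}.

We turn to the correct entropies for $q>1$. Fix $\delta>0$ and consider a sequence of systems of one of the following kinds. In the Maxwell-Boltzmann gas, $W$ is fixed, $N\to\infty$, and $p$ may vary subject to $p_i\ge\delta$. In the grand canonical Fermi and Bose gases, $W\to\infty$ and all the numbers $\langle n_i\rangle=\nu_i$ are prescribed, with $\delta\le\nu_i\le1-\delta$ (Fermi) or $\delta\le\nu_i\le1/\delta$ (Bose). From now on, sums involving $f$ run over microstates, and $S^R_q$ is the supremum under these constraints.

Let $P$ be the Gibbs distribution with the same mean occupation numbers, $S_{BG}$ its entropy and $\E$ its expectation. It is a product over \emph{cells}, which are the particles in the first case and the levels in the other two. Put $X=\ln P+S_{BG}$ and $\sigma^2=\E X^2$. Explicitly,
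\begin{align}
S_{BG}&=-N\sum_ip_i\ln p_i, &
\sigma^2&=N\Big[\sum_ip_i\ln^2p_i-\Big(\sum_ip_i\ln p_i\Big)^2\Big] &&(\text{Boltzmann}),\\
S_{BG}&=-\sum_i\left[\nu_i\ln\nu_i\pm(1\mp\nu_i)\ln(1\mp\nu_i)\right], &
\sigma^2&=\sum_i\nu_i(1\mp\nu_i)\,\theta_i^2 &&(\text{Fermi, Bose}),
\end{align}
where $\theta_i=\ln[(1\mp\nu_i)/\nu_i]$ and the upper sign refers to fermions. In the first case $\sigma^2$ is the Gibbs heat capacity.

Let $L$ be the linear span of the variables $n_i-\E n_i$. The constraints say that every $Y\in L$ has mean zero. Moreover, $X\in L$. Under $P$, each $Y\in L$ is a sum of independent centered cell terms $Y_j$, and
\begin{equation}\label{mom}
(\E|Y_j|^3)^{1/3}\le c_\delta(\E Y_j^2)^{1/2},\qquad \E X_j^2\le c_\delta ,
\end{equation}
with a constant which depends only on $\delta$. We impose the nonresonance condition
\begin{equation}\label{NL}
\sigma\to\infty,\qquad
\sigma\int_{\tau_1}^{\tau_2}e^{-D(\tau)/4}\,d\tau\to0\quad(0<\tau_1<\tau_2),\qquad
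D(\tau)=\sum_j\left(1-|\E e^{i\tau X_j}|^2\right).
\end{equation}
For the Maxwell-Boltzmann gas it holds whenever $p$ converges to a \emph{nonlattice} distribution, i.e., one for which the numbers $\ln(p_i/p_1)$ are not all integer multiples of one number. For the quantum gases it holds whenever the empirical distribution of the $\theta_i$ converges to a distribution with a density, because $D(\tau)\ge\mathrm{const}\sum_i(1-\cos\tau\theta_i)$. In both cases $\sigma^2$ and the minimum of $D$ on $[\tau_1,\tau_2]$ grow linearly with the number of cells.

Our second result is that, \emph{under condition (\ref{NL}) and uniformly in $1<q<\infty$,}
\begin{equation}\label{main}
S^R_q=S_{BG}-\frac12\ln\left(1+\frac{\sigma^2}{k}\right)+\mu(k)+o(1),\qquad k=\frac{q}{q-1},
\end{equation}
where $\mu(k)=\ln\Gamma(k)-(k-\frac12)\ln k+k-\frac12\ln2\pi$ and $\mu(\infty)=0$. The proof has three steps.

The first step is a pair of bounds for finite systems. For $b>0$ let
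\begin{equation}\label{h}
h(y)=\left(1+\frac{by}{k}\right)_+^{k-1}e^{-y},\qquad Z=\E h(X),\qquad
f_0=\frac{P\,h(X)}{Z}=\frac{e^{-S_{BG}}}{Z}\left(1+\frac{bX}{k}\right)_+^{k-1}.
\end{equation}
Write $\langle\cdot\rangle_0$ for the average over $f_0$. Let $\eta$ be the least number such that $|\langle Y\rangle_0|\le\eta\langle|Y|\rangle_0$ for all $Y\in L$. If $\eta<1$, then
\begin{equation}\label{sand}
-\ln\frac{1+\eta}{1-\eta}\le S^R_q-S_{BG}-\ln Z\le\ln\left(1+\frac{b\langle X\rangle_0}{k}\right).
\end{equation}
Indeed, for any $f$ which satisfies the constraints, H\"older's inequality gives $1=\sum f\,(1+bX/k)\le\|f\|_q\|(1+bX/k)_+\|_k$. The R\'enyi entropy of $f$ equals $-k\ln\|f\|_q$, so it is at most $\ln\sum(1+bX/k)_+^k$. This is the upper bound.

For the lower bound, extend the functional $Y\mapsto\langle Y\rangle_0$ from $L$ to $L^1(f_0)$ by the Hahn-Banach theorem. We obtain a function $\psi$ with $|\psi|\le\eta$ and $\langle Y\rangle_0=\langle\psi Y\rangle_0$ on $L$. Then $f=f_0(1-\psi)/(1-\langle\psi\rangle_0)$ is a distribution which satisfies all the constraints exactly, and $f\le f_0(1+\eta)/(1-\eta)$. Since $(k-1)(q-1)=1$ and $f$ vanishes where $1+bX/k\le0$,
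\[
\sum f^q\le\left(\frac{1+\eta}{1-\eta}\,\frac{e^{-S_{BG}}}{Z}\right)^{q-1}\sum f\left(1+\frac{bX}{k}\right).
\]
The last sum equals one, which proves Eq.~(\ref{sand}).

The second step is a local limit theorem for $X$ which keeps track of one more variable. We follow the classical Fourier method~\cite{Stone}. Let $1/2\le s\le\sigma$ and $s/\sigma\to\rho$, and let $Y\in L$ satisfy $\E Y^2\le1$ and $\E XY=0$. Both $s$ and $Y$ may vary along the sequence. Then, for each bounded interval $I$ and each real $u$,
\begin{equation}\label{llt}
\frac\sigma s\,\E\left[\mathbf 1_I(X/s)\,e^{iuY}\right]-\E\left[e^{iuY}\right]\int_I\frac{e^{-\rho^2y^2/2}}{\sqrt{2\pi}}\,dy\to0 .
\end{equation}
In addition, uniformly over intervals of unit length,
\begin{equation}\label{unit}
\frac\sigma s\,\E\left[(1+Y^2)\,\mathbf 1_I(X/s)\right]=O(1).
\end{equation}

To prove Eq.~(\ref{llt}), let $\chi(t,u)=\E e^{itX/\sigma+iuY}=\prod_j\chi_j(t,u)$. Put $d_j=\E X_j^2/\sigma^2+\E Y_j^2$ and $g_j=t^2\E X_j^2/(2\sigma^2)+tu\,\E X_jY_j/\sigma$. For fixed $t$ and $u$, Taylor's formula and Eq.~(\ref{mom}) give
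\[
\chi_j(t,u)-\chi_j(0,u)=\E\big[e^{itX_j/\sigma}-1\big]+\E\big[(e^{itX_j/\sigma}-1)(e^{iuY_j}-1)\big]=-g_j+O(d_j/\sigma).
\]
We also have $\chi_j(0,u)=1+O(d_j)$, and $g_j$ is both $O(d_j)$ and $O(1/\sigma)$. Hence $\chi_j(t,u)=\chi_j(0,u)e^{-g_j}+O(d_j/\sigma)$. Since $\sum_jd_j\le2$ and $\sum_jg_j=t^2/2$, multiplication over $j$ yields
\begin{equation}\label{cf}
\chi(t,u)=e^{-t^2/2}\chi(0,u)+O(1/\sigma).
\end{equation}
Next we need a bound valid for all $t$. Apply the inequality $1-\cos(x+y)\ge\frac12(1-\cos x)-(1-\cos y)$ to the difference of two independent copies of a cell. It gives $1-|\chi_j(t,u)|^2\ge\frac12(1-|\chi_j(t,0)|^2)-u^2\E Y_j^2$, and therefore
\begin{equation}\label{dom}
|\chi(t,u)|\le\exp\left[u^2/2-D(t/\sigma)/4\right].
\end{equation}
By Eq.~(\ref{mom}) there is a fixed $\tau_0>0$ such that $D(\tau)\ge\sigma^2\tau^2/2$ for $|\tau|\le\tau_0$.

Let $\Phi$ be a continuous integrable function whose Fourier transform $\hat\Phi$ has compact support. Then
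\[
\frac\sigma s\,\E\left[\Phi(X/s)\,e^{iuY}\right]=\frac1{2\pi}\int\hat\Phi(ts/\sigma)\,\chi(t,u)\,dt ,
\]
and $t/\sigma$ stays bounded on the range of integration. The part $|t|>\tau_0\sigma$ tends to zero by Eqs.~(\ref{NL}) and (\ref{dom}). On the rest, Eqs.~(\ref{cf}) and (\ref{dom}) allow dominated convergence. This proves Eq.~(\ref{llt}) with $\Phi$ in place of $\mathbf 1_I$. There are functions $\Phi_-\le\mathbf 1_I\le\Phi_+$ of this class with $\int(\Phi_+-\Phi_-)$ arbitrarily small~\cite{Vaaler}. The case $u=0$, applied to $\Phi_+-\Phi_-$, bounds the error of the replacement, and Eq.~(\ref{llt}) follows.

To prove Eq.~(\ref{unit}), divide the cells into two groups, each carrying at least a third of $\sigma^2$. Write $X=X'+X''$ and $Y=Y'+Y''$ accordingly. By the Berry-Esseen theorem~\cite{Petrov} and Eq.~(\ref{mom}), the distribution functions of $X'$ and $X''$ are within $O(1/\sigma)$ of Gaussian ones. So each of these variables falls into any interval of length $s$ with probability $O(s/\sigma)$. Conditioning on the first group gives Eq.~(\ref{unit}) for $Y'$, and conditioning on the second gives it for $Y''$. It remains to use $Y^2\le2Y'^2+2Y''^2$.

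In the third step we take $b=1$ and $s^{-2}=k^{-1}+\sigma^{-2}$. To obtain uniformity, we let $k>1$ vary arbitrarily along the sequence. Passing to a subsequence, we may assume that $k\to k_*\in[1,\infty]$ and $s/\sigma\to\rho$. If $k_*<\infty$, then $\rho=0$ and
\[
h(sy)\to h_*(y)=(1+y/\sqrt{k_*})^{k_*-1}e^{-\sqrt{k_*}\,y}\,\mathbf 1\{y>-\sqrt{k_*}\}.
\]
If $k_*=\infty$, then $h(sy)\to h_*(y)=e^{-(1-\rho^2)y^2/2}$. The convergence is locally uniform away from at most one point. In both cases $h_*(y)e^{-\rho^2y^2/2}/\sqrt{2\pi}$ equals $e^{\mu(k_*)}$ times the density of a variable $\xi$ with mean zero and variance one. This is a standardized gamma variable in the first case and a normal variable in the second.

The derivative $(\ln h)'=-(1+y)/(k+y)$ shows that $h\le h(-1)\le e$. It also shows that $\ln h$ decreases away from the origin with slope at least $1/\sqrt k$ when $|y|\ge\sqrt k$. Hence $h(y)\le e^{2-|y|/\sqrt k}$, and for $Y$ as in the second step
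\begin{equation}\label{tight}
\frac\sigma s\,\E\left[\left(1+X^2/s^2+Y^2\right)h(X)\right]=O(1).
\end{equation}
For $\rho<1$ this follows by summing Eq.~(\ref{unit}) over unit intervals, since $s/\sqrt k\to\sqrt{1-\rho^2}>0$. For $\rho=1$ it follows from $h\le e$.

By Eq.~(\ref{mom}) and Rosenthal's inequality~\cite{Petrov}, $\E|Y|^3$ is bounded. Along a further subsequence, $Y$ therefore converges in distribution under $P$ to a variable $\zeta$ with mean zero and variance $\lim\E Y^2$. Approximate $h(sy)e^{ity}$ by step functions on a large interval, apply Eq.~(\ref{llt}), and bound the tails by Eq.~(\ref{tight}). We find that
\begin{equation}\label{Z}
Z=\frac s\sigma\,e^{\mu(k)+o(1)}=\left(1+\frac{\sigma^2}{k}\right)^{-1/2}e^{\mu(k)+o(1)},
\end{equation}
and that under $f_0$ the pair $(X/s,Y)$ converges in distribution to $(\xi,\zeta)$ with independent components. First moments and first absolute moments converge as well, by Eq.~(\ref{tight}). In particular $\langle X\rangle_0/k\to0$, because $s\le k$.

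It remains to show that $\eta\to0$. Up to a factor, any nonzero element of $L$ can be written as $V=\lambda X/s+Y$ with $\E XY=0$ and $\lambda^2+\E Y^2=1$. Every sequence of such elements has a subsequence which converges in distribution under $f_0$ to a variable $\lambda_*\xi+\zeta$ with mean zero and variance one. Along it, $\langle V\rangle_0\to0$ while $\langle|V|\rangle_0$ has a positive limit. Hence $\eta\to0$, and Eqs.~(\ref{sand}) and (\ref{Z}) prove Eq.~(\ref{main}).

The same method covers the remaining nonuniform distributions of the Maxwell-Boltzmann gas. Fix $p$ and $q>1$, and suppose that the numbers $\ln(p_i/p_1)$ generate the group $\ell\mathbf Z$ with $\ell>0$. Then $X$ takes values in $y_N+\ell\mathbf Z$, where $y_N=N\ln p_1+S_{BG}$ modulo $\ell$, and
\begin{equation}\label{lattice}
S^R_q(p)=S_{BG}-\frac12\ln(2\pi\sigma^2)+\ln\min_{b>0}J(b,y_N)+o(1),\qquad
J(b,y_0)=\ell\sum_{y\in y_0+\ell\mathbf Z}\left(1+\frac{by}{k}\right)_+^ke^{-y}.
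\end{equation}
Indeed, pass to a subsequence with $y_N\to y_*$. The function $J$ is continuous and differentiable in $b$, and it diverges as $b\to0$ or $b\to\infty$ uniformly in $y_0$. Thus $\min_bJ(b,y_N)\to\min_bJ(b,y_*)$. In Eq.~(\ref{h}) choose the $b$ which minimizes $J(b,y_*)$. Stationarity gives $\sum yh(y)=0$ on $y_*+\ell\mathbf Z$, and hence $\ell\sum h(y)=J(b,y_*)$.

Since $D(\tau)\ge\mathrm{const}\cdot N$ for $\tau_0\le|\tau|\le\pi/\ell$, Fourier inversion over one period and Eqs.~(\ref{cf}), (\ref{dom}) give
\[
\sigma\,\E\left[\mathbf 1\{X=y_N+m\ell\}\,e^{iuY}\right]-\frac{\ell}{\sqrt{2\pi}}\,\E e^{iuY}\to0
\]
for each integer $m$. The bound (\ref{unit}) holds with $s=1$, and $h$ decays exponentially. The third step now applies with $\xi$ distributed in proportion to $h$ on the limiting lattice. This variable has mean zero and positive variance, so again $\eta\to0$ and $\langle X\rangle_0\to0$. Finally $Z\sqrt{2\pi}\,\sigma\to J(b,y_*)$, which proves Eq.~(\ref{lattice}).

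Equation (\ref{main}) shows that nonseparability survives at large $N$. \emph{For the Maxwell-Boltzmann gas with fixed $q>1$ and $W\ge5$, no sequence of expressions (\ref{sep}) with monotone $G$ approximates $S^R_q(p)$ with an error tending to zero locally uniformly in $p$.} To prove this, write again $p=(a,c)$. The three sums $\sum a_i$, $H(a)=-\sum a_i\ln a_i$ and $M(a)=\sum a_i\ln^2a_i$ are local coordinates wherever the $a_i$ are distinct, since their Jacobian is a Vandermonde determinant in $\ln a_i$ up to sign. Choose two such points $a,a'$ with equal sums, equal $H$ and $M(a)-M(a')=\Delta>0$. Put
\[
\omega(c)=\frac12\ln\frac{\sigma^2(a,c)}{\sigma^2(a',c)}=\frac12\ln\left(1+\frac{N\Delta}{\sigma^2(a',c)}\right).
\]
This function does not depend on $N$. It is not constant, because the derivative of $\sigma^2/N$ along $e_4-e_5$ diverges as $p_4\to0$.

Choose $c$, $c'$ and $t$ with $\omega(c)<t<\omega(c')$. By avoiding countably many values of $p_4/p_5$, we can make all four distributions nonlattice. Take $a_N\to a$ with the same sum and with $H(a_N)=H(a')+t/N$. By Eq.~(\ref{main}),
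\[
S^R_q(a_N,c)-S^R_q(a',c)\to t-\omega(c)>0,\qquad S^R_q(a_N,c')-S^R_q(a',c')\to t-\omega(c')<0 .
\]
For a separable expression with monotone $G$ these two differences cannot have opposite signs, which proves the statement.

Let now $q<1$ and $\kappa=q/(1-q)$. Consider the Maxwell-Boltzmann gas with fixed $p$ and $q$, and suppose that the least probability $p_{\min}$ occurs on exactly $r$ levels. Our third result is that, \emph{for all sufficiently large $N$,}
\begin{equation}\label{small}
0\le Q(p)-(Nrp_{\min})^q\left[\sum_{m=1}^{N}\binom Nm r^m(W-r)^{N-m}m^{-\kappa}\right]^{1-q}\le(W-r)^{N(1-q)} .
\end{equation}
To derive it, let $B$ be the number of particles on these $r$ levels, so that $\langle B\rangle=Nrp_{\min}$. H\"older's inequality gives
\begin{equation}\label{hold}
\sum_{B\ge1}f^q\le\langle B\rangle^q\Big(\sum_{B\ge1}B^{-\kappa}\Big)^{1-q},\qquad \sum_{B=0}f^q\le(W-r)^{N(1-q)},
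\end{equation}
which is the upper bound. For $r=W$ the uniform distribution attains it.

For $r<W$, take $f$ proportional to $B^{-\kappa-1}$ on the microstates with $B\ge1$, scaled so that $\sum fB=Nrp_{\min}$. This gives equality in the first relation (\ref{hold}). Under uniform counting, $B$ is binomial with mean $Nr/W$, and fixed relative deviations are exponentially rare. So the probability $\lambda$ assigned so far tends to $Wp_{\min}<1$. By symmetry, this part of $f$ contributes exactly $Np_{\min}$ to each of the $r$ rare levels, and $N(\lambda-rp_{\min})/(W-r)$ to each other level. For large $N$ the deficits
\[
p_i-\frac{\lambda-rp_{\min}}{W-r}=p_i-p_{\min}+o(1)
\]
of the other levels are positive, and their sum is $1-\lambda$. Assign each deficit to the microstate in which all particles occupy the corresponding level. All constraints then hold, and Eq.~(\ref{small}) is proved.

Expand $B^{-\kappa}$ about the binomial mean. The relative fluctuation of $B$ has variance $(W-r)/(rN)$, and its third and fourth moments are $O(N^{-2})$. Thus the relative width of the bounds (\ref{small}) is exponentially small, and
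\begin{align}
S^R_q(p)&=N\ln W+\frac{q}{1-q}\ln(Wp_{\min})+\frac{q\,(W-r)}{2(1-q)^2\,rN}+O(N^{-2}),\label{Rsmall}\\
S^T_q(p)&=\frac{(Wp_{\min})^q\,W^{N(1-q)}}{1-q}\left[1+O(N^{-1})\right].\label{Tsmall}
\end{align}
To all orders in $1/N$, these entropies depend on $p$ only through its least entry and the multiplicity of that entry. The sum $\sum_ip_i^q$ of Eq.~(\ref{oik}) does not occur. For $r=W$, Eq.~(\ref{small}) is the formula $S^T_q=\ln_q(W^N)$ of Ref.~\cite{Parvan}.

Let us return to the two objections of Ref.~\cite{Reply}. The distinction between Boltzmann and Gibbs entropies does not remove the discrepancy, since all our comparisons are between functions of the single-particle distribution. A different count of microstates does not give exact agreement either, since the first result holds for all positive weights. Escort averages~\cite{TMP} are covered too. For a finite system the escort distribution $f^q/Q$ has a R\'enyi entropy of order $1/q$ equal to the R\'enyi entropy of order $q$ of $f$, so these averages only replace $q$ by $1/q$ in $S^R_q(p)$.

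Some cases lie outside these results. We have not treated the exponential averages advocated in Ref.~\cite{Reply}, and we do not exclude agreement at leading order in $N$ for specially postulated weights. For $W=2$ every function of $p$ is separable, while for $W=3,4$ we have excluded only the formulas (\ref{oik}) for the Maxwell-Boltzmann gas. Equations (\ref{Rsmall}) and (\ref{Tsmall}), unlike Eq.~(\ref{main}), are not uniform as $q\to1$.

The ordinary multinomial method works because the Gibbs equilibrium state of the Maxwell-Boltzmann gas is a product over particles. For $q\neq1$ and nonuniform $p$, the equilibrium state (\ref{max}) is correlated even without interactions. Its entropy couples the levels in a way that Eq.~(\ref{gmc}) cannot express.

\end{document}
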